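\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\sht}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
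\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title[Linear growth of quasi-$F^e$-split heights]{Linear growth of quasi-$F^e$-split heights and centers of quasi-$F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the quasi-$F^e$-split height $\sht^e$ grows with $e$, with no restriction on the singular locus.
First, for every quasi-$F^\infty$-split $\Q$-Gorenstein singularity, and more generally for every quasi-$F^\infty$-split pair with semiample anti-log-canonical divisor, we prove that $\sht^e=\sigma e+O(1)$ for a rational number $\sigma\geq0$. Every such number occurs.
Second, we construct centers of quasi-$F$-purity for quasi-$F$-split Gorenstein rings. They are finite in number and include the log canonical centers, and the minimal center is normal. For large $e$ we obtain the exact formula $\sht^e=(h-1)e+c$, where $h$ is the height of a formal group at the generic point of the minimal center. Thus $\sht^\infty$ is finite precisely when the ring is $F$-pure at that point.
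\end{abstract}

\maketitle

\section{Introduction}

Quasi-$F$-splitting originates in the work of Yobuko \cite{Yob19}, and its iterated version is due to Tanaka, Witaszek, and Yobuko \cite{TWY24}.
For a Calabi--Yau variety of finite Artin--Mazur height $h$, the quasi-$F^e$-split height equals $(h-1)e+1$ by \cite[Section~7]{TWY24}.
For a quasi-$F$-regular singularity it is bounded in $e$.
One would like to know whether these two patterns are instances of a general law.

We begin with the definitions.
Let $(R,\m)$ be an $F$-finite Noetherian local ring of characteristic $p>0$.
A \emph{pair} $(X,\Delta)$ over $R$ consists of a normal integral projective $R$-scheme $X$ with $H^0(X,\cO_X)=R$ and an effective $\Q$-divisor $\Delta$ with $\lfloor\Delta\rfloor=0$.
This includes singularities ($X=\Spec R$) and projective varieties ($R$ a field).
For a $\Q$-divisor $D$, the sheaf $W_n\cO_X(D)$ consists of the Witt vectors $(f_0,\dots,f_{n-1})$ with $f_i\in\cO_X(\lfloor p^iD\rfloor)$.
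We write $H^i_\m(X,-)$ for the cohomology of $R\Gamma_\m R\Gamma(X,-)$.

\begin{definition}[cf.~{\cite[Lemma~3.10]{TWY24}, \cite[Definition~1.1]{TY26}}]\label{def:height}
Let $(X,\Delta)$ be a pair of dimension $d$ over $R$.
\begin{itemize}
\item For a $\Q$-divisor $D$, let $\sht^e(X;D)$ be the infimum of the integers $n\geq1$ such that the kernel of
\[
F^e\colon H^d_\m(X,W_n\cO_X(D))\to H^d_\m(X,W_n\cO_X(p^eD))
\]
is killed by the restriction map $\Res$ to $H^d_\m(X,\cO_X(D))$.
\item The \emph{quasi-$F^e$-split height} is $\sht^e(X,\Delta):=\sht^e(X;K_X+\Delta)$.
If $R$ is Gorenstein, possibly non-normal, then $\sht^e(R)$ is defined in the same way from $H^d_\m(W_n(R))$, where $d=\dim R$.
\item \emph{Quasi-$F$-split} means $\sht^1<\infty$, and \emph{quasi-$F^\infty$-split} means $\sht^e<\infty$ for all $e$. We put $\sht^\infty:=\sup_e\sht^e$.
\item A Gorenstein ring $R$ is \emph{quasi-$F$-regular} if there is an $n$ with the following property: for each $c\in R^\circ$ there is an $e\geq1$ such that $\Res$ kills the kernel of $[c]F^e$ on $H^d_\m(W_n(R))$.
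\end{itemize}
\end{definition}

\begin{question}\label{question}
How does $\sht^e$ grow with $e$, and what decides whether it is bounded?
\end{question}

Takamatsu and Yoshikawa \cite[Question~1.2]{TY26} asked whether boundedness forces a non-$F$-pure isolated Gorenstein singularity to be quasi-$F$-regular, with quasi-$F$-regular height equal to $\sht^\infty$.
They confirmed this for rational double points and for graded rings.
For quasi-$F$-split normal Gorenstein rings, a linear upper bound is given in \cite[Theorem~H]{KTTWYY3} and the discussion after it.
Boundedness is known for quasi-$F$-split $\Q$-factorial strongly $F$-regular Fano varieties \cite[Theorem~G]{KTTWYY3}.
For proper varieties with trivial canonical bundle, Baudin \cite[Section~4]{Bau26} relates quasi-$F^\infty$-splitting to rational Witt vector cohomology.

Our aim is to answer Question~\ref{question} without assuming a grading or an isolated singularity.
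The first main result says that the growth is always linear with rational slope.
It applies to all $\Q$-Gorenstein singularities, of any index and whether or not they are Cohen--Macaulay, as well as to log Fano and log Calabi--Yau pairs.

\begin{theoremA}[Theorem~\ref{thm:growth}, Proposition~\ref{prop:example}]\label{intro:A}
Let $(X,\Delta)$ be a quasi-$F^\infty$-split pair over $R$ such that $-(K_X+\Delta)$ is $\Q$-Cartier and semiample.
Then there is a rational number $\sigma\geq0$ with
\[
\sht^e(X,\Delta)=\sigma e+O(1).
\]
In each characteristic $p$, every $\sigma\in\Q_{\geq0}$ occurs.
\end{theoremA}

For Gorenstein rings we can remove the error term and identify the slope.
The heights do not change under completion, so let $R$ be complete, Gorenstein, and quasi-$F$-split, of dimension $d$.
We call an ideal $I$ \emph{quasi-compatible} if every element of $H^d_\m(R)$ killed by $I$ has a lift $x\in\varprojlim_nH^d_\m(W_n(R))$ such that
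\[
[c]F^ex=0\qquad\text{for all $c\in I$ and $e\geq0$}.
\]
A quasi-compatible prime ideal, or its zero set, is a \emph{center of quasi-$F$-purity}.
The second main result describes these centers.

\begin{theoremA}[Subsection~\ref{ss:centers}]\label{intro:B}
Let $R$ be a complete $F$-finite Gorenstein local ring which is quasi-$F$-split.
\begin{enumerate}
\item The quasi-compatible ideals are radical and finite in number. They are closed under sums, intersections, and passage to minimal primes. There is a largest proper one, denoted by $\p$, and it is prime.
\item The ring $R/I$ is quasi-$F$-split for every proper quasi-compatible ideal $I$, and $R/\p$ is normal.
\item The ring $R$ is quasi-$F$-regular if and only if $\p=0$.
\item If $R$ is normal, then every log canonical center of $\Spec R$ is a center of quasi-$F$-purity.
\end{enumerate}
\end{theoremA}

The third main result shows that the slope is decided at the generic point of the minimal center $V(\p)$.

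\begin{theoremA}[Subsection~\ref{ss:exact}]\label{intro:C}
Let $R$ and $\p$ be as in Theorem~\ref{intro:B}.
There are integers $1\leq h\leq\sht^1(R)$ and $c\geq1$ such that
\[
\sht^e(R)=(h-1)e+c,\qquad \sht^e(R_\p)=(h-1)e+1\qquad(e\gg0).
\]
The integer $h$ is the height of a one-dimensional formal group over $\kappa(\p)$ constructed from the local cohomology of the Witt rings.
In particular,
\[
\sht^\infty(R)<\infty\iff R_\p\text{ is $F$-pure}.
\]
\end{theoremA}

For an isolated singularity, $\p$ is $0$ or $\m$, so the first part of the question of Takamatsu and Yoshikawa is a special case (Corollary~\ref{cor:isolated}).
We do not treat the equality of heights in its second part, nor the converse of Theorem~\ref{intro:B}~(4).

Theorem~\ref{intro:B} is modeled on the theory of splitting primes and centers of $F$-purity \cite{AE05,EH08,Sch10}, and on Ambro's results on log canonical centers \cite{Amb06}.
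Our centers differ from those of \cite{Sch10} even when $R$ is $F$-pure.
For example, the $E_8^1$ singularity in characteristic $5$ has splitting prime $\m$, while $\p=0$; see \cite[Table~1]{TY26}.
Log canonicity in the situation of Theorem~\ref{intro:B}~(4) is due to Sato, Takagi, and Yoshikawa \cite{STY26}.

The proofs regard the local cohomology of Witt vectors as the Cartier module of a formal group, usually of infinite dimension.
The key step is a slope filtration for such modules (Proposition~\ref{prop:filtration}), in the spirit of the one for $p$-divisible groups \cite{Zin01}.
The Artinian property of the tangent space takes the place of finite dimensionality.

\section{Growth of quasi-$F^e$-split heights for pairs}

This section proves Theorem~\ref{intro:A}.
We first construct the slope filtration and then apply it to local cohomology.

\subsection{Slope filtrations of Cartier modules}

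\begin{convention}
Throughout, $(R,\m)$ is an $F$-finite Noetherian local ring of characteristic $p>0$.
We use the standard facts that $W_n(R)$ is a Noetherian local ring with completion $W_n(\widehat R)$ and that its Frobenius $F$ is finite.
In particular, $F_*$ preserves Artinian modules.
We identify the primes of $W_n(R)$ with those of $R$.
\end{convention}

\begin{definition}
In this paper, a \emph{Cartier module} over $R$ is a $W(R)$-module $M$ with commuting additive operators $F$ and $V$ such that
\[
F(ax)=F(a)Fx,\qquad aVx=V(F(a)x),\qquad V(a)x=V(aFx)
\]
for $a\in W(R)$ and $x\in M$, subject to two conditions on $M_n:=M/V^nM$: we have $M=\varprojlim M_n$, and $M_1$ is an Artinian $R$-module.
Each $M_n$ is then an Artinian $W_n(R)$-module.
We set
\[
v(x):=\sup\{n\mid x\in V^nM\}.
\]
We call $M$ \emph{reduced} if $V$ is injective.
A \emph{saturated submodule} of a reduced $M$ is a closed $W(R)$-submodule $N$, stable under $F$ and $V$, such that $Vx\in N$ implies $x\in N$.
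\end{definition}

If $N$ is saturated, then $N$ and $M/N$ are reduced Cartier modules and $N_n\subseteq M_n$.
By completeness, $N_1=M_1$ implies $N=M$.
A Cartier module over $R$ is also one over $\widehat R$.
We use the following two facts.
\begin{itemize}
\item[(ML)] Inverse limits of Artinian modules are exact. Consequently, if $N_{(1)}\supseteq N_{(2)}\supseteq\cdots$ are closed submodules of such a limit and $U$ is an open submodule, then $N_{(t)}\subseteq U+\bigcap_iN_{(i)}$ for $t\gg0$.
\item[(HSL)] If $\Phi$ is a $p^b$-linear endomorphism of an Artinian $R$-module, where $b\geq1$, then the ascending chain $\Ker\Phi^m$ stabilizes (\cite[Proposition~4.4]{Lyu97}; see \cite[Proposition~2.14]{BB11} for the Matlis dual form).
\end{itemize}

\begin{lemma}\label{lem:nil}
Let $L$ be a reduced Cartier module and $b\geq1$.
Let $\Phi\colon L\to L$ be an $F^b$-linear map commuting with $V$, and put $L^+:=\{x\in L\mid\Phi^mx\to0\}$.
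\begin{enumerate}
\item The submodule $L^+$ is closed. There is an $n_0\geq1$ such that, for all $m,t\geq0$,
\[
\Phi^mx\in V^{n_0+t}L\quad\Longrightarrow\quad x\in L^++V^{t+1}L.
\]
\item For every $n$ there is an $m_0$ such that $\Phi^mx\in V^nL$ for some $m$ implies $\Phi^{m_0}x\in V^nL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_{(n)}$ be the set of $x$ with $\Phi^mx\in V^nL$ for some $m$.
These are decreasing open submodules with intersection $L^+$.
By (ML), we have $L_{(n_0)}\subseteq L^++VL$ for some $n_0$.
If $x\in L_{(n_0+t)}$ and $x=y+Vx'$ with $y\in L^+$, then $x'\in L_{(n_0+t-1)}$ because $V$ is injective.
Induction on $t$ gives (1).

For (2), filter $L_{(n)}/V^nL$ by its intersections with the $V^iL/V^nL$.
The graded pieces are Artinian $R$-modules on which $\Phi$ is $p^b$-linear and locally nilpotent, hence nilpotent by (HSL).
\end{proof}

Next we adapt to Witt vectors the familiar localization of Artinian modules through Matlis duality (cf.~\cite{Smi95}).
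Suppose that $R$ is complete, and let $\q$ be a prime.
For an Artinian $W_n(R)$-module $P$, put
\[
P_{[\q]}:=\bigl((P^\vee)_\q\bigr)^\vee,
\]
where the inner and outer Matlis duals are taken over $W_n(R)$ and $W_n(R_\q)$, respectively.

\begin{lemma}\label{lem:loc}
The functor $P\mapsto P_{[\q]}$ is exact and $W(R)$-linear, and it commutes with $F_*$, compatibly for all $n$.
If $M$ is a reduced Cartier module, then $M_{[\q]}:=\varprojlim(M_n)_{[\q]}$ is a reduced Cartier module over $\widehat{R_\q}$ with quotients $(M_n)_{[\q]}$.
Moreover, $\Ass(M_n^\vee)\subseteq\Ass(M_1^\vee)$.
\end{lemma}

\begin{proof}
Choose injective hulls $E_n$ of the residue field of $W_n(R)$ such that $E_n=\Hom(W_n(R),E_{n+1})$.
The modules $E'_n:=\Hom_{W_n(R)}(F_*W_n(R),E_n)$, regarded as modules over the ring $F_*W_n(R)=W_n(R)$, form a second such system.
An isomorphism $E_n\simeq E'_n$ extends to an isomorphism of the injective hulls $E_{n+1}\simeq E'_{n+1}$.
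Hence there is a natural isomorphism $(F_*P)^\vee\simeq F_*(P^\vee)$ independent of $n$.
The same holds over $R_\q$, and localization commutes with $F_*$.
This proves the first assertion.

A reduced Cartier module amounts to a system of Artinian modules $M_n$ with commuting linear maps $\Res\colon M_{n+1}\to M_n$, $F\colon M_n\to F_*M_n$, and $V\colon F_*M_n\to M_{n+1}$, such that the sequences
\begin{equation}\label{eq:VR}
0\to F^m_*M_n\xrightarrow{V^m}M_{n+m}\to M_m\to0
\end{equation}
are exact and $V\circ F_*(a)\circ F\circ\Res=V(a)$ for all $a\in W(R)$.
The functor preserves these conditions.
The last identity extends to $a\in W(\widehat{R_\q})$ by the formula $V(a/[s^p])=V(a)/[s]$ and continuity.
The assertion on associated primes follows by dualizing \eqref{eq:VR}.
\end{proof}

\begin{lemma}\label{lem:least}
Let $M$ be a reduced Cartier module, and set $\mu_e(M):=\sup\{n\mid F^eM\subseteq V^nM\}$.
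Then either $F$ is nilpotent on $M$, or $\mu_e(M)=\sigma e+O(1)$ for some $\sigma\in\Q_{\geq0}$.
\end{lemma}

We write $\sigma(M):=\infty$ in the first case and $\sigma(M):=\sigma$ in the second.

\begin{proof}
We may assume that $R$ is complete, and we argue by induction on $\dim R$.

\noindent{\bf Case (1).}
Suppose that $M_1$ has finite length, and choose a coefficient field $k\subseteq R$.
By Cartier theory \cite{Zin84}, $M$ is the Cartier module of a finite-dimensional commutative formal Lie group over $k$.
If $\gamma_1,\dots,\gamma_r$ lift a $k$-basis of $M_1$, then $\mu_e(M)=\min_iv(F^e\gamma_i)$.
This number is unchanged by extension of $k$, so we may take $k$ algebraically closed.

By the Dieudonn\'e--Manin classification \cite{Man63}, the group is isogenous to a product of groups whose Cartier modules have one generator $\gamma$ and one relation, either $F^b\gamma=0$ or $F^b\gamma=V^a\gamma$, with $b\geq1$ and $a\geq0$.
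For the first relation $F$ is nilpotent, and for the second $\mu_{bm}=am$.
An isogeny gives inclusions $V^cM'\subseteq M\subseteq M'$, so it changes $\mu_e$ by a bounded amount.
This settles Case~(1).

\noindent{\bf Case (2).}
Suppose that the finite set $\Sigma:=\Ass(M_1^\vee)\setminus\{\m\}$ is non-empty.
The induction hypothesis applies to $M_{[\q]}$ for $\q\in\Sigma$.
Set
\[
\mu'_e:=\min_{\q\in\Sigma}\mu_e(M_{[\q]})\geq\mu_e(M),\qquad\sigma':=\min_{\q\in\Sigma}\sigma(M_{[\q]}).
\]
For $c\geq0$, define a closed $V$-stable submodule by
\[
N^c:=\begin{cases}
\{x\in M\mid v(F^ex)\geq\sigma'e-c\text{ for all }e\}&\text{if }\sigma'<\infty,\\
\Ker F^c&\text{if }\sigma'=\infty.
\end{cases}
\]
The union $N:=\bigcup_cN^c$ is stable under $F$ and $V$, and $Vx\in N$ implies $x\in N$.

We claim that $N=N^c$ for some $c$, and that its image in $M_1$ has finite colength.
Let $\mathfrak M$ be the maximal ideal of $W(R)$, and let $D_n$ be the stable value of $\mathfrak M^jM_n$ for $j\gg0$.
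The maps $D_{n+1}\to D_n$ are surjective, and $M_1/D_1$ has finite length.
For $n\leq\mu'_e$, the dual of $F^e\colon M_n\to F^e_*M_n$ vanishes at every prime of $\Sigma$.
By the last assertion of Lemma~\ref{lem:loc}, its image has finite length, and therefore $F^eD_n=0$.
Thus $\varprojlim D_n\subseteq N^c$ for $c\gg0$.
The images of these $N^c$ in $M_1$ contain $D_1$, so they stabilize at some $c$.
Every $x\in N$ can then be written as $y_0+Vx_1$ with $y_0\in N^c$ and $x_1\in N$.
Iterating gives $x=\sum_iV^iy_i\in N^c$, which proves the claim.

Hence $N$ is saturated, and Case~(1) applies to $Q:=M/N$.
Put $\sigma:=\min\{\sigma',\sigma(Q)\}$.
If $\sigma=\infty$, then $F$ is nilpotent on $N$ and on $Q$, hence on $M$.
Otherwise $\mu_e(M)\leq\min\{\mu'_e,\mu_e(Q)\}\leq\sigma e+O(1)$.

For the opposite bound, write $\sigma=a/b$ and consider $\Phi:=V^{-a}F^b$ on the abelian group $M[V^{-1}]$.
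There is a $C\geq0$ with $\Phi^mN\subseteq V^{-C}N$ and $\Phi^mQ\subseteq V^{-C}Q$ for all $m$.
Let $L\subseteq V^{-C}M$ be the inverse image of $\sum_{m\geq0}\Phi^mQ$.
Since $N$ is saturated, we have $\Phi L\subseteq L+V^{-C-a}N$.
It follows that
\[
\Phi^mM\subseteq\Phi^mL\subseteq L+V^{-2C-a}N\subseteq V^{-2C-a}M
\]
for all $m$.
As $\mu_e(M)$ is non-decreasing in $e$, we get $\mu_e(M)\geq\sigma e-O(1)$.
\end{proof}

\begin{proposition}\label{prop:filtration}
Let $M$ be a reduced Cartier module.
There are saturated submodules $M=M^0\supsetneq\dots\supsetneq M^r$, rational numbers $0\leq\sigma_0\leq\dots\leq\sigma_{r-1}$, and a constant $C$ such that $F$ is nilpotent on $M^r$ and the following hold for $0\leq i<r$ and $e\geq0$.
\begin{enumerate}
\item If $x\in M^i$, then $v(F^ex)\geq v(x)+\sigma_ie-C$.
\item Every $x\in M$ can be written as $x=y+z$ with $y\in M^{i+1}$ and
\[
v(z)\geq v(F^ex)-\sigma_ie-C,\qquad v(F^ey)\geq v(F^ex)-C.
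\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ is nilpotent, take $r=0$.
Otherwise write $\sigma_0:=\sigma(M)=a/b$ and $\Phi:=V^{-a}F^b$, and set
\[
M^1:=\{x\in M\mid v(F^ex)-\sigma_0e\to\infty\},\qquad
L:=\{x\in M\mid\Phi^mx\in M\text{ for all }m\}.
\]
By Lemma~\ref{lem:least}, $V^cM\subseteq L$ for some $c$.
Thus $L$ is a reduced Cartier module, and $\Phi$ is an $F^{a+b}$-linear endomorphism of $L$.
We have $M^1=\{x\mid V^cx\in L^+\}$, so $M^1$ is closed, and hence saturated.
If $M^1=M$, then Lemma~\ref{lem:nil}~(2) gives $\Phi^{m_0}L\subseteq VL$ for some $m_0$, which contradicts $\sigma(M)=a/b$.
Hence $M^1\neq M$.

Let $x\in M$ and $m:=\lceil e/b\rceil$.
For every integer $n$ with $0\leq n\leq v(F^ex)-\sigma_0e-a$, we have $\Phi^mV^cx\in V^{c+n}M\subseteq V^nL$.
If $n\geq n_0+c$, then Lemma~\ref{lem:nil}~(1) gives $V^cx\in L^++V^{n-n_0}M$, and so $x\in M^1+V^{n-n_0-c}M$.
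Therefore, for a constant $C$, we can write
\begin{equation}\label{eq:onestep}
x=y+z,\qquad y\in M^1,\qquad v(z)\geq v(F^ex)-\sigma_0e-C.
\end{equation}
Here we take $y=0$ when the last bound is negative, and $z=0$ when $F^ex=0$.

Repeat the construction with $M^1$ in place of $M$, and so on, setting $\sigma_i:=\sigma(M^i)$.
The process ends because $M_1$ is Artinian.
The $\sigma_i$ are non-decreasing, and (1) is Lemma~\ref{lem:least} for $M^i$.

We prove (2) by induction on $i$, enlarging $C$ at each step.
Take the decomposition $x=y+z$ with $y\in M^i$ from the previous step, or $y=x$ if $i=0$.
Applying \eqref{eq:onestep} in $M^i$, write $y=y'+z'$ with $y'\in M^{i+1}$ and $v(z')\geq v(F^ex)-\sigma_ie-O(1)$.
Since $z'\in M^i$, assertion (1) gives $v(F^ez')\geq v(F^ex)-O(1)$.
Then $x=y'+(z+z')$ has the required properties.
\end{proof}

\subsection{Quasi-$F^e$-split heights for pairs}

We now apply the filtration to a pair $(X,\Delta)$ of dimension $d$.
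For a $\Q$-divisor $D$, put
\[
H^{(j)}:=\varprojlim_nH^d_\m(X,W_n\cO_X(p^jD)),
\]
with the maps $F\colon H^{(j)}\to H^{(j+1)}$ and $V\colon H^{(j+1)}\to H^{(j)}$.
The modules in this limit are Artinian, and $H^d_\m(X,-)$ is right exact.
By (ML), we have exact sequences
\begin{equation}\label{eq:limit}
H^{d-1}_\m(X,W_n\cO_X(p^jD))\to F^n_*H^{(j+n)}\xrightarrow{V^n}H^{(j)}\to H^d_\m(X,W_n\cO_X(p^jD))\to0.
\end{equation}
Writing $v$ for the $V$-adic order, we obtain
\begin{equation}\label{eq:height}
\sht^e(X;D)=1+\sup\{v(F^ex)\mid x\in H^{(0)},\ v(x)=0\}.
\end{equation}

\begin{theorem}[Theorem~\ref{intro:A}]\label{thm:growth}
Let $(X,\Delta)$ be a quasi-$F^\infty$-split pair over $R$ such that $-(K_X+\Delta)$ is $\Q$-Cartier and semiample.
Then $\sht^e(X,\Delta)=\sigma e+O(1)$ for some $\sigma\in\Q_{\geq0}$.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1.}
We prove the corresponding statement for $\sht^e(X;D)$, where $D\sim_\Q0$ is any $\Q$-divisor with $\sht^e(X;D)<\infty$ for all $e$.

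Choose $j_0\geq0$ and $\ell\geq1$ with $(p^{j_0+\ell}-p^{j_0})D=\operatorname{div}(f)$ for a rational function $f$.
Multiplication by $[f^{p^j}]$ identifies $H^{(j_0+\ell+j)}$ with $H^{(j_0+j)}$ for all $j\geq0$, compatibly with $F$ and $V$.
Thus
\[
M':=\bigoplus_{j=0}^{\ell-1}H^{(j_0+j)}
\]
is a Cartier module.
By \eqref{eq:limit}, $\Ker V$ is an Artinian submodule of $F_*M'$.
Hence $\Ker V\cap V^cM'=0$ for some $c\geq1$, and $M:=V^cM'$ is a reduced Cartier module.
Let $v_M$ be its order function, and take $M^i$ and $\sigma_i$ as in Proposition~\ref{prop:filtration}.

Put $P:=H^{(0)}$, $P^\circ:=\{x\in P\mid v(x)\geq1\}$, and $\theta:=V^cF^{j_0}\colon P\to M$.
Since $V$ is injective on $V^cM'$, for $e\geq j_0$ we have
\begin{equation}\label{eq:compare}
v_M(F^{e-j_0}\theta x)\geq v(F^ex),\quad\text{with equality if }v(F^ex)\geq c.
\end{equation}
Let $U$ be the open submodule of those $x\in P$ with $v(F^ex)\geq c$ for $e\gg0$, and set $P^i:=U\cap\theta^{-1}(M^i)$.
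If $P^0=U$ is contained in $P^\circ$, then $\sht^e(X;D)\leq c$ for all $e$, and we take $\sigma=0$.

Otherwise, let $i$ be maximal with $P^i\not\subseteq P^\circ$, and choose $x\in P^i\setminus P^\circ$.
If $i=r$, then \eqref{eq:compare} gives $F^ex=0$ for $e\gg0$, contrary to the finiteness of the heights.
So $i<r$.
By \eqref{eq:height}, \eqref{eq:compare}, and Proposition~\ref{prop:filtration}~(1), we get $\sht^e(X;D)\geq\sigma_ie-O(1)$.

For the upper bound, consider
\[
P_{(t)}:=U\cap\theta^{-1}(M^{i+1}+V^tM).
\]
These are open submodules of $F^c_*P$, because $\theta(F^c(a)x)=F^{j_0}(a)\theta(x)$.
Their intersection is $P^{i+1}\subseteq P^\circ$.
By (ML), $P_{(t)}\subseteq P^\circ$ for some $t$.
If $e\geq j_0$ and $v(F^ex)\geq\max\{c,\sigma_ie+C+t\}$, then $x\in P_{(t)}$ by \eqref{eq:compare} and Proposition~\ref{prop:filtration}~(2).
Hence $\sht^e(X;D)\leq\sigma_ie+O(1)$.

\noindent{\bf Step 2.}
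Let $D:=K_X+\Delta$, and choose $m\geq1$ such that $L:=\cO_X(-mD)$ is a globally generated line bundle with $mD$ Cartier.
Set
\[
S:=\bigoplus_{i\geq0}H^0(X,L^i),\qquad\n:=\m+S_+,\qquad\rho\colon Y:=\Spec_X\bigoplus_{i\geq0}L^i\to X.
\]
Then $S$ is of finite type over $R$ and $Y$ is projective over $S$.
The inverse image of $V(S_+)$ is the zero section $X_0$.
The divisor $D':=\rho^*D-\frac1mX_0$ satisfies $mD'\sim0$.
We regard $Y$ over $S_\n$.
By Step~1, it suffices to prove $\sht^e(Y;D')=\sht^e(X;D)$.

Witt vectors of a graded ring are $\Z[1/p]$-graded, with $V^i[g]$ in degree $\deg(g)/p^i$ (see \cite[Section~7]{KTTWYY2}).
Consider the direct image on $X$ of $W_n\cO_{Y\setminus X_0}(p^jD')$.
Its part of degree at least $p^j/m$ is $\rho_*W_n\cO_Y(p^jD')$, and its part of degree zero is $W_n\cO_X(p^jD)$.
Thus $H^{d+1}_\n(Y,W_n\cO_Y(p^jD'))$ is obtained by applying $H^d_\m(X,-)$ to the part of degree less than $p^j/m$.
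In particular, its degree zero part is $H^d_\m(X,W_n\cO_X(p^jD))$.

The map $F$ multiplies degrees by $p$, and $\Res$ preserves them.
Therefore $\Res(\Ker F^e)$, formed on $Y$, is a graded $S$-submodule of
\[
H^{d+1}_\n(Y,\cO_Y(D'))=\bigoplus_{i\geq0}H^d_\m(X,\omega_X\otimes L^{-i}),
\]
and its degree zero part is $\Res(\Ker F^e)$ formed on $X$.
By duality, for every non-zero $\xi\in H^d_\m(X,\omega_X\otimes L^{-i})$ there is an $s\in S_i$ with $s\xi\neq0$.
So a graded submodule vanishes if its degree zero part does.
This proves the equality of heights.
\end{proof}

\begin{proposition}\label{prop:example}
Let $k$ be algebraically closed of characteristic $p$, and let $\sigma\in\Q_{\geq0}$.
There is a pair $(\mathbb P^1_k,\Delta)$ with $K_{\mathbb P^1}+\Delta\sim_\Q0$ and $\sht^e(\mathbb P^1,\Delta)=\sigma e+O(1)$.
\end{proposition}

\begin{proof}
Choose a periodic sequence $\epsilon_j\in\{0,1\}$ with $\epsilon_0=1$ and mean $1/(1+\sigma)$, and put $c_j:=2-\epsilon_j$.
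Write $pc_j-c_{j+1}=a_{1j}+a_{2j}+a_{3j}$ with periodic digits $0\leq a_{ij}\leq p-1$.
By tripling the period and permuting the three digits cyclically after each old period, we arrange that
\[
\alpha_i:=\sum_{j\geq0}a_{ij}p^{-j-1}\in(0,1)\cap\Z_{(p)}\qquad(i=1,2,3).
\]
A telescoping sum gives $\sum_i\{p^j\alpha_i\}=c_j$.
Take distinct points $P_1,P_2,P_3$, and set $\Delta:=\sum_i(1-\alpha_i)P_i$ and $D:=K_{\mathbb P^1}+\Delta$.
Then $\deg D=0$, and
\[
h^1(\lfloor p^jD\rfloor)=\epsilon_j,\qquad h^1(\lfloor-p^jD\rfloor)=1-\epsilon_j.
\]

Let $B\to\mathbb P^1$ be the tame cyclic cover associated with $D$.
Then $H^{(j)}$ is an eigenspace of $H^1(B,W\cO_B)$, which is a torsion-free quotient of $H^1_{\mathrm{crys}}(B/W(k))$ \cite[Chapter~II]{Ill79}.
The corresponding eigenspace of $H^1_{\mathrm{dR}}(B)$ has dimension $\epsilon_j+(1-\epsilon_j)=1$.
Since $V$ is injective and $H^{(j)}/VH^{(j+1)}$ has length $\epsilon_j$, each $H^{(j)}$ is non-zero, hence free of rank one over $W(k)$.
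From $VF=p$, the cokernel of $F\colon H^{(j)}\to H^{(j+1)}$ has length $1-\epsilon_j$.
A generator $x$ of $H^{(0)}$ therefore satisfies $v(F^ex)\geq n$ if and only if $\sum_{j<e}(1-\epsilon_j)\geq\sum_{j=e}^{e+n-1}\epsilon_j$.
By \eqref{eq:height},
\[
\sht^e(\mathbb P^1,\Delta)=\min\Bigl\{n\ \Big|\ \sum_{j<e+n}\epsilon_j>e\Bigr\}=\sigma e+O(1).\qedhere
\]
\end{proof}

\section{On Question~\ref{question} in the Gorenstein case}

This section proves Theorems~\ref{intro:B} and~\ref{intro:C}.
The additional input is that $H^d_\m(R)$ is the injective hull of the residue field, so that saturated submodules correspond to ideals.

\begin{convention}\label{conv:Gor}
Let $R$ be complete, Gorenstein, and quasi-$F$-split, of dimension $d$.
Put $H:=\varprojlim H^d_\m(W_n(R))$.
Since $R$ is Cohen--Macaulay, $H$ is a reduced Cartier module with $H_n=H^d_\m(W_n(R))$.
It has the following properties:
\begin{itemize}
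\item[(G1)] $E:=H_1$ is the injective hull of the residue field;
\item[(G2)] there is an integer $a$ with $v(Fx)\leq v(x)+a$ for all $x\in H$.
\end{itemize}
Indeed, we may take $a=\sht^1(R)-1$.
By (G2), $F$ is injective on $H$.
For an ideal $I$, we set
\[
E[I]:=\Ann_E(I),\qquad T_I:=\{x\in H\mid[c]F^ex=0\text{ for all }c\in I,\ e\geq0\}.
\]
Thus $I$ is quasi-compatible if and only if $T_I$ maps onto $E[I]$.
The identity $V^i([c])x=V^i([c]F^ix)$ shows that $W(I)$ kills $T_I$.
\end{convention}

\subsection{Centers of quasi-$F$-purity}\label{ss:centers}

The passage from $c$ to $[c^2]$ in the next lemma, and in the proof of Theorem~\ref{intro:B}~(3), is borrowed from the treatment of test elements in \cite{KTTWYY3}.

\begin{lemma}\label{lem:bijection}
For every ideal $I$, the submodule $T_I$ is saturated.
Conversely, if $M\subseteq H$ is saturated and $I:=\Ann_R(M_1)$, then $I$ is radical and quasi-compatible, and $M=T_I$.
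\end{lemma}

\begin{proof}
The submodule $T_I$ is closed and $F$-stable.
It is $V$-stable because $[c]F^eVx=V([c^p]F^ex)$.
If $Vx\in T_I$, the same identity gives $F([c]F^ex)=[c^p]F^{e+1}x=0$ for $c\in I$.
Since $F$ is injective, $x\in T_I$.

Let $M$ be saturated and $I=\Ann_R(M_1)$.
For $c\in I$ we have $[c]M\subseteq VM$, so
\[
[c^2]M\subseteq[c]VM=V([c^p]M)\subseteq V([c^2]M).
\]
Iterating gives $[c^2]M=0$.
If $c\in\sqrt I$ and $x\in M$, then $F^e([c]x)=[c^{p^e}]F^ex=0$ for $e\gg0$, and so $[c]x=0$.
Hence $I$ is radical and $M\subseteq T_I$.
By Matlis duality, $M_1=E[I]\supseteq(T_I)_1$.
Thus $M=T_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:B}]
\noindent{\bf Proof of (1).}
Quasi-compatible ideals are radical by Lemma~\ref{lem:bijection}.
Let $I$ and $J$ be two of them.
Since $E[I\cap J]=E[I]+E[J]$ and $T_I+T_J\subseteq T_{I\cap J}$, the ideal $I\cap J$ is quasi-compatible.
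The sum map in the sequence
\[
0\to T_I\cap T_J\to T_I\oplus T_J\to T_{I\cap J}\to0
\]
is surjective modulo $V$, hence surjective.
The sequence stays exact modulo $V$, because $V$ is injective on $T_{I\cap J}$.
So the saturated submodule $T_I\cap T_J$ has reduction $E[I]\cap E[J]=E[I+J]$, and $I+J$ is quasi-compatible.

Let $\q$ be a minimal prime of $I$, and choose $c\notin\q$ lying in all the other minimal primes of $I$.
Then $[c]T_I\subseteq T_\q$, and its image in $E$ is $cE[I]=E[I:c]=E[\q]$.
Thus $\q$ is quasi-compatible.

In an excellent local ring, a family of radical ideals closed under sums, intersections, and primary decomposition is finite \cite[Corollary~3.2]{EH08}.
The zero ideal is quasi-compatible, and the sum $\p$ of all proper quasi-compatible ideals is the largest one.
It is prime because its minimal primes are quasi-compatible.

\noindent{\bf Proof of (2).}
Recall that a ring $A$, not necessarily Gorenstein, is quasi-$F$-split if for some $n$ there is a $W_n(A)$-linear map $\phi\colon F_*W_n(A)\to A$ with $\phi\circ F=\Res$.
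Take such a $\phi$ for $R$, and let $w\in W_n(I)$.
We have $\phi(wF(a))=\phi(w)\Res(a)$ for $a\in W_n(R)$.
Apply $H^d_\m$ to this identity and evaluate on $x\in T_I$.
Since $wFx=0$, the element $\phi(w)$ kills $E[I]$, so $\phi(w)\in I$.
Hence $\phi$ descends to $R/I$.

Put $A:=R/\p$ and $T:=T_\p$, which is a $W(A)$-module.
Let $A'$ be the normalization of $A$, and let $c\neq0$ be in the conductor.
The kernel $K_n$ of
\[
T_n\to T_n\otimes_{W_n(A)}W_n(A')
\]
is $F$-stable.
It is killed by $[c]$, since $[c]W_n(A')\subseteq W_n(A)$.
Thus $\varprojlim K_n$ lies in $T\cap T_{(\tilde c)}$, where $\tilde c\in R$ lifts $c$.
This saturated submodule is zero by the maximality of $\p$.
By (ML), $K_n$ maps to zero in $T_1$ for some $n$.

Take Matlis duals over $W_n(A)$, and identify $T_1^\vee\subseteq T_n^\vee$ with $A$.
The functional $1\in T_1^\vee$ kills $K_n$, so it extends to $T_n\otimes W_n(A')$.
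This gives a $W_n(A)$-linear map $\psi\colon W_n(A')\to T_n^\vee$ with $\psi(1)=1$.
For $s\in A'$, we have $[c]\psi([s])=cs\in A$.
The module $T_n^\vee/T_1^\vee$ is filtered by the modules $F^i_*A$, so $[c]$ is injective on it.
Therefore $\psi([s])\in A$, and $s=\psi([s])$.
Hence $A'=A$.

\noindent{\bf Proof of (3).}
By (1) applied to the zero ideal, $R$ is reduced and $\p$ contains every minimal prime.
So if $\p\neq0$, there is a $c\in\p\cap R^\circ$.
All the maps $[c]F^e$ kill $T_\p$, whose image in $E$ is non-zero.
Hence $R$ is not quasi-$F$-regular.

Suppose that $\p=0$, and set
\[
N_n:=\{x\in H_n\mid\text{there is a $c\in R^\circ$ with $[c]F^ex=0$ for all $e\gg0$}\}.
\]
The module $N_1=0^*_E$ is killed by a test element $t\in R^\circ$.
We have $[t^2]N_n=0$ by induction on $n$.
Indeed, if $x\in N_n$, then $[t]x=Vy$, where $y\in N_{n-1}$ by the injectivity of $V$, and so $[t^2]x=V([t^p]y)=0$.
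Therefore $\varprojlim N_n\subseteq T_{(t^2)}=0$.
By (ML), $\Res(N_n)=0$ for some $n$.

Let $c\in R^\circ$, and let $x\in H_n$ satisfy $[c]F^ex=0$.
For $0\leq j\leq e$, the element $[c]F^jx$ is killed by $F^{e-j}$, so it lies in $N_n$.
Hence
\[
x\in\bigcap_{j=0}^e\Ker([t^2c]F^j).
\]
For $e\gg0$ this intersection is independent of $e$, and it is then contained in $N_n$.
Thus $\Res(x)=0$, and $R$ is quasi-$F$-regular.

\noindent{\bf Proof of (4).}
Let $\pi\colon Y\to\Spec R$ be a normalized blow-up, and let $Z\subseteq Y$ be a prime divisor with discrepancy at most $-1$ and center $\q$.
By Serre vanishing, there is an effective Cartier divisor $G$ containing $Z$ with $R^i\pi_*\cO_Y(-mG)=0$ for all $i,m\geq1$.
Write $G=bZ+G'$, where $Z$ is not a component of $G'$, and put
\[
\mathcal Q_n:=W_n\cO_Y(-G')/W_n\cO_Y(-G).
\]
This sheaf is supported on $Z$ and is killed by $[c^b]$ for every $c\in\q$.
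We have $F$-equivariant maps
\[
\delta_n\colon H^{d-1}_\m(Y,\mathcal Q_n)\to H^d_\m(Y,W_n\cO_Y(-G))=H^d_\m(\pi_*W_n\cO_Y(-G))\to H_n.
\]
The image of $\varprojlim\delta_n$ is $F$-stable and killed by all these $[c^b]$.
It lies in $T_\q$ by the injectivity of $F$.
Since $\dim Z=d-1$, the transition maps of the $H^{d-1}_\m(Y,\mathcal Q_n)$ are surjective.
Hence $\operatorname{Im}\delta_1\subseteq(T_\q)_1$.

The module $\operatorname{Im}\delta_1$ is the image in $E$ of the kernel of
\[
H^d_\m(Y,\cO_Y(-G))\to H^d_\m(Y,\cO_Y(-G')).
\]
By Grothendieck duality, its annihilator in $E^\vee=\omega_R$ is $\omega_R\cap H^0(Y,\omega_Y(G'))$.
The forms in this module are regular along $Z$, whereas a generator of $\omega_R$ has a pole there.
So the annihilator is contained in $\q\omega_R$.
Thus $E[\q]\subseteq\operatorname{Im}\delta_1$, and $\q$ is quasi-compatible.
\end{proof}

\subsection{The exact formula for the heights}\label{ss:exact}

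For a non-zero saturated submodule $M\subseteq H$, set
\[
s(M):=\max\{s\mid FM\subseteq V^sM\},\qquad a_e(M):=\max\{v(F^ex)\mid x\in M\setminus VM\}.
\]
Both are finite by (G2), and $\sht^e(R)=a_e(H)+1$.
Lemma~\ref{lem:bijection}, Theorem~\ref{intro:B}~(1), and the next proposition use only that $H$ is a reduced Cartier module over a complete ring satisfying (G1) and (G2).
We will also apply them to $H_{[\p]}$.

\begin{proposition}\label{prop:exact}
There is an integer $b\geq0$ with $a_e(H)=s(T_\p)e+b$ for $e\gg0$.
If $\p=\m$, then $b=0$.
\end{proposition}

\begin{proof}
Let $M=T_I$ be a non-zero saturated submodule, with $I$ quasi-compatible, and put $s:=s(M)$.
Then $\Phi:=V^{-s}F$ is an $F^{s+1}$-linear endomorphism of $M$ which is non-zero on $M_1=E[I]$.
Take $M^+$ and $n_0$ as in Lemma~\ref{lem:nil}.
The submodule $M^+$ is saturated.

We first show that $M^+\neq M$.
The Matlis dual of $\Phi$ on $E[I]$ is a non-zero map $F^{s+1}_*(R/I)\to R/I$.
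Since $R/I$ is reduced, this map is non-zero, hence surjective, at some minimal prime.
So $\Phi$ is not nilpotent on $M_1$.
By (HSL) it is not locally nilpotent, and therefore $M^+\neq M$.

Put
\[
b_e:=a_e(M)-se=\max\{v(\Phi^ex)\mid x\in M\setminus VM\}.
\]
This sequence is non-decreasing.
If $M^+=0$, then $b_e<n_0$, so $b_e$ is eventually constant.

Suppose that $M^+\neq0$, so that $b_e\to\infty$.
We claim that
\begin{equation}\label{eq:descend}
a_e(M)=a_e(M^+)\qquad(e\gg0).
\end{equation}
Let $m_0$ be given by Lemma~\ref{lem:nil}~(2) for the exponent $n_0-1$.
Take $e\geq m_0$ with $n:=b_e\geq n_0$, and choose $x\in M\setminus VM$ with $v(\Phi^ex)=n$.
By Lemma~\ref{lem:nil}~(1), we can write
\[
x=y+V^{n-n_0+1}z,\qquad y\in M^+,\quad z\in M.
\]
In particular, $y\notin VM$.
For $m\gg0$, both $\Phi^mx$ and $\Phi^my$ lie in $V^nM$, so $\Phi^mz\in V^{n_0-1}M$.
By the choice of $m_0$, already $\Phi^ez\in V^{n_0-1}M$.
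Hence $v(\Phi^ey)\geq n$, which proves \eqref{eq:descend}.

Starting from $H$, repeatedly replace $M$ by $M^+$ as long as $M^+\neq0$.
Since $E$ is Artinian, we arrive at a non-zero $M$ with $M^+=0$.
For this $M$, we have $a_e(H)=a_e(M)=se+b$ for $e\gg0$, with $b\geq0$.
By the maximality of $\p$, we have $T_\p\subseteq M$, and so $s(T_\p)\geq s$.
A strict inequality would give $T_\p\subseteq M^+=0$.
Thus $s(T_\p)=s$.

If $\p=\m$, then $\Phi$ is non-zero on the one-dimensional socle $(T_\m)_1$ of $M_1$.
Its kernel on $M_1$ is a submodule not containing the socle, hence zero.
Therefore $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
Put $T:=T_\p$ and $h:=s(T)+1$.
We have $h\leq a_1(H)+1=\sht^1(R)$, and Proposition~\ref{prop:exact} gives the formula for $\sht^e(R)$.

For finite $W_n(R)$-modules $P$, local duality gives a natural isomorphism
\[
H^d_\m(P)_{[\p]}\simeq H^{\dim R_\p}_{\p}(P_\p).
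\]
Apply it to the linear maps $F^e\colon W_n(R)\to F^e_*W_n(R)$ and $\Res\colon W_n(R)\to R$.
We obtain
\[
\sht^e(R_\p)=a_e(H_{[\p]})+1.
\]
This number is at most $\sht^e(R)$, by the exactness of $(-)_{[\p]}$.
Thus $H_{[\p]}$ satisfies (G1) and (G2) over $\widehat{R_\p}$.

Since $T_1^\vee=R/\p$, the saturated submodule $T_{[\p]}\subseteq H_{[\p]}$ reduces modulo $V$ to the socle.
It therefore corresponds to the maximal ideal of $\widehat{R_\p}$.
By Lemma~\ref{lem:loc}, $\p$ is the only associated prime of $T_n^\vee$.
So $F$ vanishes on $T_n$ if and only if it vanishes on $(T_n)_{[\p]}$, that is, $s(T_{[\p]})=h-1$.
Proposition~\ref{prop:exact} now gives $\sht^e(R_\p)=(h-1)e+1$ for $e\gg0$.

The module $T_{[\p]}$ is a reduced Cartier module over $\kappa(\p)$ which is one-dimensional modulo $V$.
On it, $p=VF$ is divisible by $V^h$ but not by $V^{h+1}$.
Hence it is the Cartier module of a one-dimensional formal group of height $h$.

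Finally, $\sht^\infty(R)<\infty$ if and only if $h=1$.
This holds if and only if $\sht^e(R_\p)=1$ for $e\gg0$, which means that $R_\p$ is $F$-pure.
\end{proof}

\begin{corollary}[cf.~{\cite[Question~1.2]{TY26}}]\label{cor:isolated}
Let $R$ be an $F$-finite quasi-$F$-split Gorenstein local ring with an isolated singularity.
Then either $R$ is quasi-$F$-regular, or $\sht^e(R)=(h-1)e+1$ for some $h\geq1$ and all $e\gg0$.
In particular, if $R$ is not $F$-pure and $\sht^\infty(R)<\infty$, then $R$ is quasi-$F$-regular.
\end{corollary}

\begin{proof}
We may assume that $R$ is complete.
If $R$ is not quasi-$F$-regular, then $\p$ meets $R^\circ$ by the proof of Theorem~\ref{intro:B}~(3).
Hence $E[\p]\subseteq0^*_E$.
The latter module has finite length because the singularity is isolated.
Thus $\p=\m$, and Theorem~\ref{intro:C} applies.
\end{proof}

\end{document}
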